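\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
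\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}

\title{Unipotent elements and optimal efficiency of braiding in a non-semisimple TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Solovay--Kitaev theorem with the optimal word length $O(\log\frac1\eps)$ for every finitely generated dense subgroup of a simple Lie group that contains a nontrivial unipotent element. No arithmetic, Diophantine, or genericity condition is imposed on the generators. Under a further structural hypothesis, the words can be found in polynomial time. Non-semisimple TQFTs supply unipotent braids. We deduce that the Burau model of Geer, Lauda, Patureau-Mirand, and Sussan becomes optimally efficient at every irrational parameter once a single antianyon is added, and that two anyon--antianyon pairs suffice for a compiling algorithm of optimal length.
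\end{abstract}

\maketitle

\section{Introduction}

Topological quantum computation (TQC) raises two questions about a representation of the braid group. The first is whether its image is dense, so that every gate can be approximated by a braid. The second is how long that braid must be. Density is now understood for many models, beginning with the work of Freedman, Larsen, and Wang \cite{FLW}. This article concerns the second question, in the setting of non-semisimple TQFTs.

\subsection{The Solovay--Kitaev problem}
Let $G$ be a connected semisimple Lie group with a left-invariant Riemannian metric $d$. Call a finitely generated subgroup $\Gamma\subset G$ \emph{efficient} if there is a constant $C$ such that, for all $g\in G$ and $0<\eps<\frac12$, some word in the generators and their inverses of length at most
\begin{equation}\label{eq:optimal}
C\left(d(1,g)+\log\tfrac1\eps\right)
\end{equation}
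lies within $\eps$ of $g$. This is the best possible order of growth: there are only exponentially many words of a given length, and covering a unit ball requires on the order of $\eps^{-\dim G}$ balls of radius $\eps$.

The Solovay--Kitaev theorem \cite{Ki,DN} gives a power of $\log\frac1\eps$ for dense subgroups of $\mathrm{SU}(n)$, and a noncompact version appears in \cite{AAEL}. Kuperberg \cite[Theorem 1.2]{Ku} obtained every exponent greater than $1.44042\ldots$ for all semisimple $G$. Exponent one is known for generators with algebraic entries. For compact simple groups this follows from the spectral gap theorems of Bourgain--Gamburd and Benoist--de Saxc\'e \cite{BG,BdS}, combined with \cite{HRC}. For noncompact simple groups it follows from work of Boutonnet, Ioana, and Salehi Golsefidy \cite[Corollary H]{BISG}. Algebraicity enters these proofs as a lower bound on the distance between distinct words, and no such bound holds for general matrices. The known algorithms of optimal length, such as \cite{KBS,RS}, are number-theoretic and apply to special gate sets.

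\subsection{Non-semisimple TQFT and the Burau qubit}
The gates of a non-semisimple TQFT depend on continuous parameters, so they are rarely algebraic. Geer, Lauda, Patureau-Mirand, and Sussan \cite{GLPS} study the modules $V_\alpha$ of unrolled $\mathfrak{sl}_2$ at a fourth root of unity, with $\alpha$ irrational. They recover the Burau representation with Squier's Hermitian form, which may be indefinite, and prove density. Other universal non-semisimple models appear in \cite{IKSL,HK}.

For three strands and $\frac13<\alpha<\frac53$, the form is definite and one obtains a qubit. On the basis of numerical searches, it is conjectured in \cite[Section 5]{GLPS} that this qubit is efficient, and the lack of an approximation algorithm is pointed out there. The theorems above apply only to the countably many $\alpha$ for which $e^{i\pi\alpha}$ is algebraic. By the Gelfond--Schneider theorem, this leaves out every irrational algebraic $\alpha$.

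\subsection{Efficiency from unipotent elements}
We show that one Jordan block can take the place of all arithmetic hypotheses. An element of $G$ is \emph{unipotent} if it equals $\exp N$ with $\ad N$ nilpotent.

\begin{theo}
A finitely generated dense subgroup of a connected simple Lie group is efficient as soon as it contains a nontrivial unipotent element. The same holds for a semisimple group, provided that each simple factor sees a nontrivial component of some unipotent element of the subgroup (Corollary \ref{cor:main}).
\end{theo}

The constant in \eqref{eq:optimal} is stable under small perturbations of the generators that keep the unipotent elements fixed (Theorem \ref{thm:main}).

The proof has three steps. Words of linear length can follow any path in $G$ with bounded error. Following a path that contracts the unipotent element, we obtain a word of any prescribed size $\eta$ and of length $O(\log\frac1\eta)$. This is a quantitative form of the classical argument that a cocompact lattice has no nontrivial unipotent elements. Next we partially expand this word along many different paths, which produces polynomially many well separated words. That supplies the input which ordinarily comes from algebraicity. Finally, the sum-product theorem of He and de Saxc\'e \cite{HdS} turns the separated words into a net.

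The last step is not constructive. When the unipotent element is exponentially distorted in a suitable way, it can be replaced by a digit expansion.

\begin{theo}
Let $\Gamma$ be a finitely generated dense subgroup of a connected simple Lie group with trivial center. Suppose that $\Gamma$ contains an element $a$ and a unipotent element $\exp N$ such that the vectors $\Ad(a)^jN$, $j\geq0$, grow exponentially and generate a nilpotent Lie algebra of class at most two. Then approximating words of length $O(\log\frac1\eps)$ can be found in time polynomial in $\log\frac1\eps$ (Theorem \ref{thm:algo}).
\end{theo}

\subsection{Efficient braiding from the singular part of the category}
The module $V_{-\alpha}$ is dual to $V_\alpha$, and we call it an antianyon. The product $V_\alpha\otimes V_{-\alpha}$ lies in the singular, non-semisimple part of the category. Accordingly, the full twist of such a pair is unipotent up to a scalar.

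\begin{theo}
Let $\alpha$ be any irrational number and let $n\geq2$. For $n$ strands colored by $V_\alpha$ and one strand colored by $V_{-\alpha}$, the colored Burau representation has efficient image in the projective unitary group. If instead two pairs colored by $V_\alpha,V_{-\alpha}$ are added to the $n$ strands, then braids of optimal length can be found in polynomial time (Theorem \ref{thm:braid}).
\end{theo}

In particular, every gate on the qubit of \cite{GLPS} is realized within $\eps$, leakage included, by a four-strand braid with $O(\log\frac1\eps)$ crossings. We emphasize that this is the conjectured bound \emph{with one ancillary strand}. We do not prove the three-strand conjecture itself, since $\PSU(2)$ has no nontrivial unipotent elements.

\subsection{Organization}
Section \ref{sec:gassner} reviews the colored Burau, or Gassner, representation. Section \ref{sec:words} constructs short words near the identity. Section \ref{sec:exist} proves the main theorem, and Section \ref{sec:algo} gives the algorithm. Both are applied to braids in Section \ref{sec:braid}. Section \ref{sec:quantum} returns to the qubit.

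\section{The Gassner representation}\label{sec:gassner}

Let $P_m$ be the pure braid group on $m$ strands, and let $\sigma_1,\dots,\sigma_{m-1}$ be the Artin generators of the braid group. Fix $\theta_1,\dots,\theta_m\in\R\setminus\pi\Z$ and put $t_j=e^{2i\theta_j}$. The reduced Gassner representation $\rho$ of $P_m$ acts on a space $\cH$ with basis $e_1,\dots,e_{m-1}$. The facts recalled here are standard; see \cite{Bi,Ve,BN}.

The operator $T_j=\rho(\sigma_j^2)$ fixes $e_k$ for $|k-j|>1$, and in the usual basis
\[
T_je_{j-1}=e_{j-1}+t_j(1-t_{j+1})e_j,\qquad T_je_j=t_jt_{j+1}e_j,\qquad T_je_{j+1}=e_{j+1}+(1-t_j)e_j .
\]
We rescale the basis vectors so that these formulas become
\begin{equation}\label{eq:T}
T_jv=v+c_j\,(v,e_j)\,e_j,\qquad c_j=2i\,e^{i(\theta_j+\theta_{j+1})}\sin\theta_j\sin\theta_{j+1}.
\end{equation}
Here $(\cdot,\cdot)$ is the $P_m$-invariant Hermitian form, linear in its first argument, given by
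\begin{equation}\label{eq:form}
(e_j,e_j)=\cot\theta_j+\cot\theta_{j+1},\qquad (e_j,e_{j+1})=-\frac1{\sin\theta_{j+1}},\qquad (e_j,e_k)=0\ \text{ if }|j-k|>1 .
\end{equation}
The full twist on the strands $j,j+1,j+2$ acts on $\Span(e_j,e_{j+1})$ by the scalar $t_jt_{j+1}t_{j+2}$, and it acts trivially on the quotient of $\cH$ by this plane.

For $t_j=-e^{-i\pi\alpha_j}$, this is projectively the action of $P_m$ on the TQFT space
\[
\Hom\left(V_{\alpha_1+\dots+\alpha_m+m-3},\,V_{\alpha_1}\otimes\dots\otimes V_{\alpha_m}\right).
\]
See \cite[Section 4]{GLPS} for equal colors, and \cite{Ma} for the quantum group construction with several colors. Our proofs use only the description of $\rho$ given above.

From now on, $\alpha$ is irrational, $\theta=\frac\pi2(1-\alpha)$, and $t=e^{2i\theta}$. A sequence of signs $\nu=(\nu_1,\dots,\nu_m)$ with $m\geq3$ is \emph{admissible} if all the sums $\nu_1+\dots+\nu_j$ are positive. We color the $j$th strand by $V_{\nu_j\alpha}$, that is, we take $\theta_j=\nu_j\theta$. Put $\cH_j=\Span(e_1,\dots,e_j)$. If the first $n$ signs are positive, then $\cH_{n-1}$ is the Burau representation of the first $n$ strands.

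\begin{lemma}\label{lem:basic}
Let $\nu$ be admissible.
\begin{enumerate}
\item The form is nondegenerate on every $\cH_j$, and no $c_j$ is real.
\item If $\nu_j\neq\nu_{j+1}$, then $e_j$ is isotropic and $T_j$ is a nontrivial unipotent element of $\PU(\cH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the three-term recursion for tridiagonal determinants, the Gram determinant of $e_1,\dots,e_j$ is
\[
\frac{\sin(\theta_1+\dots+\theta_{j+1})}{\sin\theta_1\cdots\sin\theta_{j+1}} .
\]
It is nonzero because $\theta/\pi$ is irrational. For the same reason $\cos(\theta_j+\theta_{j+1})\neq0$, so $c_j\notin\R$. If $\nu_j\neq\nu_{j+1}$, then $(e_j,e_j)=0$ and $c_j=-2i\sin^2\theta$. Thus $T_j-1$ is a nonzero skew-Hermitian operator whose square is zero.
\end{proof}

\section{Words in a semisimple Lie group}\label{sec:words}

Let $G$ be a connected semisimple Lie group with Lie algebra $\g$. Fix a Euclidean norm on $\g$ for which the simple ideals are orthogonal. Let $d$ be the associated left-invariant metric, and let $B(r)$ be the closed ball of radius $r$ about the identity. Note that $B(r)^{-1}=B(r)$.

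Fix a finite set $\cU\subset G$ of unipotent elements such that, for each simple ideal $\s$ of $\g$, some $\exp N\in\cU$ has $N$ with nonzero component in $\s$. Let $0<\delta_0\leq1$, and let $F\subset G$ be a \emph{$\delta_0$-net}, by which we mean that every point of $B(2)$ is within $\delta_0$ of $F$. A \emph{word} is a product of elements of $F\cup\cU$ and their inverses.

In this section and the next, all constants, including those implied by $O(\cdot)$, depend only on $G$, its metric, and $\cU$. They are independent of $F$ and of $\delta_0$, once $\delta_0$ is below a fixed threshold. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{lem:track}
For every $g\in G$, each of the sets $gB(\delta_0)$ and $B(\delta_0)g$ contains a word of length at most $d(1,g)+1$.
\end{lemma}

\begin{proof}
Choose $1=g_0,g_1,\dots,g_k=g$ with $d(g_j,g_{j+1})\leq1$ and $k\leq d(1,g)+1$. Let $w_0=1$. If $d(w_j,g_j)\leq\delta_0$, then $w_j^{-1}g_{j+1}\in B(2)$, so it is within $\delta_0$ of some $f\in F$. By left invariance, $w_{j+1}=w_jf$ satisfies $d(w_{j+1},g_{j+1})\leq\delta_0$. Hence $w_k\in gB(\delta_0)$. For the second set, apply this to $g^{-1}$ and invert.
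\end{proof}

For each simple ideal $\s$, fix $\exp N\in\cU$ whose component $N_\s$ in $\s$ is nonzero.

\begin{lemma}\label{lem:small}
For each $\s$ and each $0<\eta\leq\frac12$, there is a word $x=\exp Y$ of length $O(\log\frac1\eta)$ with
\[
Y=\eta\Ad(b)N_\s+Y',\qquad b\in B(\delta_0),\qquad Y'\in\s^\perp,\qquad \|Y'\|=O(\eta^2).
\]
\end{lemma}

\begin{proof}
Write $N=N_\s+N'$, with $N'$ in the ideal $\s^\perp$. Both summands are nilpotent. The Jacobson--Morozov theorem gives $H\in\s$ and $H'\in\s^\perp$ with $[H,N_\s]=2N_\s$ and $[H',N']=2N'$. The element $g=\exp\left((\log\eta)(\frac12H+H')\right)$ satisfies $d(1,g)=O(\log\frac1\eta)$ and
\[
\Ad(g)N=\eta N_\s+\eta^2N'.
\]
By Lemma \ref{lem:track}, there is a word $w=bg$ of length $O(\log\frac1\eta)$ with $b\in B(\delta_0)$. Take $x=w(\exp N)w^{-1}$.
\end{proof}

The side on which the error $b$ appears is essential here. It acts after the contraction, so it changes the size of the result only by a bounded factor.

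We will combine corrections on a doubly exponential sequence of scales, as in \cite{DN,Ku}.

\begin{lemma}\label{lem:iterate}
Let $\tau,C_0>0$ and $0<r_0\leq\frac12$. Suppose that for every $r\leq r_0$, each element of $B(r)$ is within $r^{1+\tau}$ of a word of length at most $C_0\log\frac1r$. Then for $0<\eps<\frac12$, each element of $B(r_0)$ is within $\eps$ of a word of length at most $C_0(1+\tau^{-1})\log\frac1\eps$.
\end{lemma}

\begin{proof}
Put $r_{k+1}=r_k^{1+\tau}$. Given $g\in B(r_0)$, start with $w_0=1$. If $d(w_k,g)\leq r_k$, approximate $w_k^{-1}g$ by a word $y_k$ as in the hypothesis, and let $w_{k+1}=w_ky_k$. Then $d(w_{k+1},g)\leq r_{k+1}$. Stop when $r_k\leq\eps$. The total length is at most $C_0\sum_{r_k>\eps}\log\frac1{r_k}$, and this geometric sum is at most $C_0(1+\tau^{-1})\log\frac1\eps$.
\end{proof}

\section{Approximation by short words: existence}\label{sec:exist}

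Fix a simple ideal $\s$. Let $p\colon G\to \mathrm{GL}(\s)$ be the restriction of the adjoint action, and put $S=p(G)$. This is a connected simple Lie group acting irreducibly on $\s$. We give it a left-invariant Riemannian metric.

We use the following special case of a theorem of He and de Saxc\'e. It descends from Bourgain's discretized ring theorem \cite{Bo}, which is also at the heart of \cite{BG}.

\begin{theorem}[{\cite[Theorem 1.1]{HdS}}]\label{thm:HdS}
There is a neighborhood $\Omega$ of the identity in $S$ with the following property. For every $\kappa>0$, there are $L\geq1$ and $\xi>0$ such that the following holds for all sufficiently small $\delta>0$. Suppose that $A\subset\Omega$ and $X\in\s$ satisfy:
\begin{enumerate}
\item for every $r\geq\delta$, at least $\delta^\xi r^{-\kappa}$ balls of radius $r$ are needed to cover $A$;
\item for every proper closed connected subgroup $K\subset S$, some point of $A$ is at distance more than $\delta^\xi$ from $K$;
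\item $\delta^\xi<\|X\|<1$.
\end{enumerate}
Then every vector of $\s$ of norm less than $\delta^{1/2}$ is within $\delta$ of a sum of at most $L$ terms $\pm a_1\cdots a_lX$, with $l\leq L$ and $a_1,\dots,a_l\in A$.
\end{theorem}

The next lemma provides hypothesis (1). In its proof, the tracking error is placed on the opposite side from that in Lemma \ref{lem:small}.

\begin{lemma}\label{lem:many}
There is $\kappa>0$ such that the following holds when $\delta_0$ and $\eta$ are sufficiently small. There are at least $c\eta^{-\kappa}$ words $\exp Z$, each of length $O(\log\frac1\eta)$, such that $\|Z\|=O(\eta^{1/2})$ and the $\s$-components of the vectors $Z$ are at mutual distance at least $c\eta$.
\end{lemma}

\begin{proof}
Complete $N_\s$ to an $\mathfrak{sl}_2$-triple $(N_\s,H,N^-)$ in $\s$. The operator $\ad H$ is diagonalizable on $\s$ with integer eigenvalues. Let $k\geq2$ be the largest one, let $E$ be its eigenspace, and let $\pi\colon\s\to E$ be the projection along the other eigenspaces. By the representation theory of $\mathfrak{sl}_2$, the operator $\ad N^-$ maps $E$ injectively into the eigenspace for $k-2$.

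Let $G_\s\subset G$ be the connected subgroup with Lie algebra $\s$. It acts irreducibly on $\s$ and trivially on $\s^\perp$. Choose $h\in G_\s$ with $\pi(\Ad(h)N_\s)\neq0$. If $\delta_0$ is small enough, then
\begin{equation}\label{eq:top}
\|\pi(\Ad(hb')N_\s)\|\geq c\qquad\text{for all }b'\in B(2\delta_0).
\end{equation}

Let $x=\exp Y$ and $b$ be as in Lemma \ref{lem:small}. Put $\kappa=\frac1{2k}$ and $R=\eta^{-\kappa}$. For each $s\in[0,1]$, Lemma \ref{lem:track} gives a word
\[
w_s=\exp(sN^-)\exp((\log R)H)\,h\,b_s,\qquad b_s\in B(\delta_0),
\]
of length $O(\log\frac1\eta)$. Then $w_sxw_s^{-1}=\exp Z_s$, where $Z_s=\Ad(w_s)Y$. The component of $Z_s$ in $\s^\perp$ is $O(\eta^2)$. Since $\eta R^k=\eta^{1/2}$, its component in $\s$ is
\[
z_s=\eta^{1/2}\exp(s\ad N^-)\left(v_s+O(R^{-1})\right),\qquad v_s=\pi(\Ad(hb_sb)N_\s)\in E .
\]
By \eqref{eq:top}, we have $c\leq\|v_s\|\leq C$. In particular, $\|Z_s\|=O(\eta^{1/2})$.

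Apply the bounded operator $\exp(-s'\ad N^-)$ to $z_s-z_{s'}$, and take the component in the eigenspace for $k-2$. The vector $v_{s'}$ has no such component, so the result is
\[
\eta^{1/2}\left((s-s')[N^-,v_s]+O(R^{-1})\right).
\]
Since $\|[N^-,v_s]\|\geq c$, there is a constant $C$ such that $|s-s'|\geq C/R$ implies
\[
\|z_s-z_{s'}\|\geq c\eta^{1/2}R^{-1}\geq c\eta .
\]
Now let $s$ run over the multiples of $C/R$ in $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:step}
If $\delta_0$ and $\delta$ are sufficiently small, then for every $W\in\g$ with $\|W\|<\delta^{5/2}$, there is a word of length $O(\log\frac1\delta)$ of the form $\exp(W+O(\delta^3))$.
\end{proposition}

\begin{proof}
First suppose that $W$ belongs to a simple ideal $\s$. For a large constant $C_1$, let $\widetilde A$ be the set of words $w\in B(2)$ of length at most $C_1\log\frac1\delta$ with $p(w)\in\Omega$. Put $A=p(\widetilde A)$. We check the hypotheses of Theorem \ref{thm:HdS}, with $\kappa$ from Lemma \ref{lem:many}.

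\emph{Hypothesis (1).} Let $r_1$ be a small constant and let $\delta\leq r\leq r_1$. Apply Lemma \ref{lem:many} with $\eta$ a large constant multiple of $r$. The resulting words belong to $\widetilde A$. The exponential map of $S$ is bi-Lipschitz near zero, so their images in $S$ are more than $2r$ apart. Hence at least $cr^{-\kappa}$ balls of radius $r$ are needed to cover $A$. After decreasing $c$, this also holds for $r>r_1$, because $A$ is nonempty. For small $\delta$ we have $c\geq\delta^\xi$.

\emph{Hypothesis (2).} Every neighborhood of the identity generates $S$. We can therefore choose finitely many $g_1,\dots,g_l\in B(1)$ whose images lie in the interior of $\Omega$ and have no common invariant subspace other than $0$ and $\s$. By compactness of the Grassmannians, there is $c>0$ such that the stabilizer in $S$ of any nonzero proper subspace is at distance at least $2c$ from some $p(g_j)$. A proper closed connected subgroup of $S$ is contained in such a stabilizer: if it is nontrivial, it preserves its own Lie algebra. Each $g_j$ is within $\delta_0$ of some $f_j\in F$. When $\delta_0$ is small, $f_j\in\widetilde A$ and $p(f_j)$ is within $c$ of $p(g_j)$. This proves (2) for small $\delta$.

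\emph{Hypothesis (3).} Take $x=\exp Y$ and $b$ from Lemma \ref{lem:small}, with $\eta=\delta^2$. Put $X=C_2^{-1}\Ad(b)N_\s$, where the constant $C_2\geq1$ is large enough that $\|X\|<1$. Then $\|X\|\geq c$, and $Y=C_2\delta^2X+O(\delta^4)$.

Apply Theorem \ref{thm:HdS} to the vector $W/(C_2\delta^2)$, and multiply the result by $C_2\delta^2$. We obtain
\[
W=\sum_{j}\pm\Ad(w_j)Y+O(\delta^3),
\]
where there are at most $L$ terms and each $w_j$ is a product of at most $L$ elements of $\widetilde A$. The $w_j$ lie in the compact set $B(2L)$, so every term is $O(\delta^2)$. By the Baker--Campbell--Hausdorff formula,
\[
\prod_j w_jx^{\pm1}w_j^{-1}=\exp\left(W+O(\delta^3)\right).
\]
This word has length $O(\log\frac1\delta)$. For general $W\in\g$, multiply the words obtained for its components in the simple ideals.
\end{proof}

We can now prove the main theorem in its uniform form.

\begin{theorem}\label{thm:main}
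Let $G$ and $\cU$ be as in Section \ref{sec:words}. There are $\delta_0>0$ and $C$ such that, for every $\delta_0$-net $F$, every $g\in G$, and every $0<\eps<\frac12$, some word in $F\cup\cU$ of length at most $C(d(1,g)+\log\frac1\eps)$ lies within $\eps$ of $g$.
\end{theorem}

\begin{proof}
For small $r$, an element of $B(r)$ has a logarithm of norm less than $2r$. Proposition \ref{prop:step}, with $\delta^{5/2}=2r$, approximates it within $O(r^{6/5})$ by a word of length $O(\log\frac1r)$. So the hypothesis of Lemma \ref{lem:iterate} holds with $\tau=\frac1{10}$, and with $C_0$ and $r_0$ independent of $F$ and of the sufficiently small number $\delta_0$. Take $\delta_0\leq r_0$. Lemma \ref{lem:track} gives a word $w$ of length at most $d(1,g)+1$ with $w^{-1}g\in B(r_0)$. Apply Lemma \ref{lem:iterate} to $w^{-1}g$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a finitely generated dense subgroup of a connected semisimple Lie group. Suppose that, for every simple ideal $\s$, the group $\Gamma$ contains a unipotent element $\exp N$ such that $N$ has nonzero component in $\s$. Then $\Gamma$ is efficient.
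\end{corollary}

\begin{proof}
Choose $\cU$ inside $\Gamma$. By density, $\Gamma$ also contains a finite $\delta_0$-net $F$. The elements of $F\cup\cU$ have bounded length in the generators of $\Gamma$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Suppose that $G$ is simple and that $\Ad(\Gamma)$ acts irreducibly on $\g$. The Lie algebra of the closure of $\Gamma$ is then $0$ or $\g$. So if $\Gamma$ is finitely generated and contains a nontrivial unipotent element, it is either discrete or efficient. For example, the matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$
generate a nondiscrete group when $0<\lambda<1$, by Shimizu's lemma. This group is efficient in $\SL(2,\R)$ for every such $\lambda$, including Liouville numbers.
\end{remark}

\section{Approximation by short words: an algorithm}\label{sec:algo}

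In this section, $G$ is a connected simple Lie group with trivial center, regarded as a matrix group through $\Ad$. We fix a finitely generated dense subgroup $\Gamma$. Words are taken in its generators and their inverses, and constants may depend on these generators. An algorithm may read binary digits of the entries of the target, and of finitely many real constants that depend only on the gate set.

\begin{theorem}\label{thm:algo}
Suppose that $\Gamma$ contains an element $a$ and a unipotent element $u=\exp N$ such that the vectors $N_j=\Ad(a)^jN$ satisfy
\begin{equation}\label{eq:hyp}
[[N_i,N_j],N_k]=0\quad\text{for all }i,j,k\geq0,\qquad\qquad \limsup_{j\to\infty}\|N_j\|^{1/j}>1 .
\end{equation}
Fix a compact subset of $G$. There is a deterministic algorithm which, given $g$ in this subset and $0<\eps<\frac12$, finds a word of length $O(\log\frac1\eps)$ within $\eps$ of $g$, in time polynomial in $\log\frac1\eps$.
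\end{theorem}

The proof does not use Theorem \ref{thm:HdS}. Let $E$ be the real span of the $N_j$, and let $A$ be the restriction of $\Ad(a)$ to $E$. Then $N_0,\dots,N_{\dim E-1}$ is a basis of $E$, and it generates a lattice $\Lambda\subset E$. By Lie's theorem, the operators $\ad N_j$ are simultaneously triangularizable over $\C$. They are nilpotent, so $\ad X$ is nilpotent for every $X\in E$.

By \eqref{eq:hyp}, the operator $A$ has an eigenvalue of modulus greater than one. Hence we can fix a nonzero vector $Z\in E$ such that $A^{-j}Z$ tends to zero exponentially. The next lemma is a digit expansion in base $A$, of the kind used by Lubotzky, Mozes, and Raghunathan \cite{LMR} to write unipotent elements as short words.

\begin{lemma}\label{lem:digits}
For every $s\in\R$, there is $X\in E$ with $\|X-sZ\|=O(1)$ such that $\exp X$ is a word of length $O(\log(2+|s|))$.
\end{lemma}

\begin{proof}
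Put $Z_j=\frac s2A^{-j}Z$, and choose $J=O(\log(2+|s|))$ with $\|Z_J\|\leq1$. Set $X_J=0$. For $j=J-1,\dots,0$, round $Z_j-AX_{j+1}$ to a point $D_j\in\Lambda$, and put $X_j=AX_{j+1}+D_j$. Then $X_j-Z_j$ is a rounding error, so it is bounded independently of $j$ and $s$. Therefore $D_j=A(Z_{j+1}-X_{j+1})+O(1)$ is bounded as well. It follows that
\[
X_0=\sum_{j<J}A^jD_j=\sum_{j=0}^{l}k_jN_j,
\]
where $l=J+\dim E$ and the $k_j$ are bounded integers. The two products
\begin{align*}
P&=\exp(k_0N_0)\cdots\exp(k_lN_l)=u^{k_0}a\,u^{k_1}a\cdots a\,u^{k_l}a^{-l},\\
P'&=\exp(k_lN_l)\cdots\exp(k_0N_0)=a^lu^{k_l}a^{-1}u^{k_{l-1}}a^{-1}\cdots a^{-1}u^{k_0}
\end{align*}
are words of length $O(l)$. By \eqref{eq:hyp}, they equal $\exp(X_0+Q)$ and $\exp(X_0-Q)$, where $Q=\frac12\sum_{i<j}k_ik_j[N_i,N_j]$ commutes with $X_0$. Thus $PP'=\exp(2X_0)$, and we take $X=2X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
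Let $D=\dim\g$. We begin with two choices that are made once and for all.

By invertibility of the Vandermonde matrix, there are integers $n_0,\dots,n_{D-1}$ and $M\geq1$ such that $\sum_kn_kq(k)=Mq'(0)$ for every polynomial $q$ of degree less than $D$. Since $(\ad X)^D=0$ for $X\in E$, we get
\begin{equation}\label{eq:diff}
\sum_{k=0}^{D-1}n_k\Ad(\exp kX)Y=M[X,Y]\qquad(X\in E,\ Y\in\g).
\end{equation}

Next, $\Gamma$ acts irreducibly on $\g$, and $Z$ is not central. So for each $Y\neq0$, the vectors $\Ad(f)[Z,\Ad(f')Y]$ with $f,f'\in\Gamma$ span $\g$. By compactness of the unit sphere, there are a finite set $F_1\subset\Gamma$ and $c>0$ such that, for each unit vector $Y$, some $D$ of these vectors with $f,f'\in F_1$ have determinant at least $c$ in absolute value.

Now let $r$ be small and let $\exp W\in B(r)$, with $\|W\|=O(r)$. Put $R=r^{-1/(2D)}$ and $\eta=r/R$. Lemma \ref{lem:small}, applied with $\cU=\{u\}$ and a finite net in $\Gamma$, gives a word $x=\exp Y$ of length $O(\log\frac1r)$ with $c\eta\leq\|Y\|\leq C\eta$. By solving a linear system, we write
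\[
W=M\sum_{l=1}^{D}s_l\Ad(f_l)[Z,\Ad(f_l')Y],\qquad f_l,f_l'\in F_1,\qquad s_l=O(R).
\]
Lemma \ref{lem:digits} gives words $\exp X_l$ with $X_l=s_lZ+O(1)$. Define
\[
h_{l,k}=f_l(\exp X_l)^kf_l',\qquad\qquad w=\prod_{l=1}^{D}\prod_{k=0}^{D-1}h_{l,k}\,x^{n_k}\,h_{l,k}^{-1}.
\]
The word $w$ has length $O(\log\frac1r)$. Its factors are the exponentials of the vectors $n_k\Ad(h_{l,k})Y$. By \eqref{eq:diff}, the sum of these vectors is
\[
M\sum_{l}\Ad(f_l)[X_l,\Ad(f'_l)Y]=W+O(\eta).
\]
Each of them has norm $O(\eta R^{D})=O(\eta r^{-1/2})$. The Baker--Campbell--Hausdorff error is therefore $O(\eta^2/r)=O(\eta)$. Hence
\[
d(w,\exp W)=O(\eta)=O\big(r^{1+1/(2D)}\big).
\]
This verifies the hypothesis of Lemma \ref{lem:iterate} with $\tau=\frac1{4D}$ and some $r_0>0$. The algorithm looks up an $r_0$-approximation to $g$ in a fixed finite table, and then runs the iteration of that lemma.

It remains to bound the running time. Put $n=\log\frac1\eps$. There are $O(\log(2+n))$ rounds. Each round takes one matrix logarithm near the identity and performs $O(n)$ further operations on matrices of fixed size: products, roundings to $\Lambda$, linear solves, and searches in fixed finite sets. In Lemma \ref{lem:small}, the path to be followed lies on a fixed one-parameter subgroup, so the points $g_j$ of Lemma \ref{lem:track} can be taken to be powers of one fixed matrix. This changes $\eta$ only by a bounded factor.

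No exact comparisons are required. We may use a $\frac{\delta_0}2$-net and accept any point within $\delta_0$, accept any determinant of absolute value at least $\frac c2$, and round with a bounded additional error. Only the constants are affected. All matrices that occur, and their inverses, have norm $e^{O(n)}$, and all required accuracies are $e^{-O(n)}$. So it suffices to compute with $O(n)$ binary digits, and the running time is polynomial in $n$.
\end{proof}

\section{Efficient representations of the pure braid group}\label{sec:braid}

We return to the notation of Section \ref{sec:gassner}. The group $\PU(\cH)$ is connected and simple, with trivial center. We first prove density. As in \cite[Section 4]{GLPS}, the argument starts from a torus in the closure of the image.

\begin{proposition}\label{prop:dense}
If $\alpha$ is irrational and $\nu$ is admissible, then $T_1,\dots,T_{m-1}$ generate a dense subgroup of $\U(\cH)$.
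\end{proposition}

\begin{proof}
Let $\mathfrak k\subset\End(\cH)$ be the complexified Lie algebra of the closure. Regard $\End(\cH_j)$ as a subalgebra of $\End(\cH)$, by extending operators by zero on $\cH_j^\perp$. We show by induction that $\End(\cH_j)\subset\mathfrak k$. Since $\U(\cH)$ is connected, the case $j=m-1$ proves the proposition.

Admissibility forces $\nu_1=\nu_2=1$. So $T_1$ is the identity on $\cH_1^\perp$ and acts on $\cH_1$ by $t^2$, which is not a root of unity. This settles $j=1$.

Assume the claim for $j$, and write $\cH_{j+1}=\cH_j\oplus\C\ell$ with $\ell\perp\cH_j$. By Lemma \ref{lem:basic}, both $(\ell,\ell)$ and $(\ell,e_{j+1})$ are nonzero. The operator $T=T_{j+1}$ preserves $\cH_{j+1}$ and is the identity on its orthogonal complement. Write
\[
T\ell=\ell+c_{j+1}(\ell,e_{j+1})e_{j+1}=v+\lambda\ell,\qquad v\in\cH_j .
\]
We have $v\neq0$, because $e_{j+1}$ is not orthogonal to $e_j$. We also have $\lambda\neq0$, because
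\[
\lambda(\ell,\ell)=(\ell,\ell)+c_{j+1}|(\ell,e_{j+1})|^2
\]
is not real.

Let $P\in\mathfrak k$ be the orthogonal projection onto $\cH_j$. Then $TPT^{-1}\in\mathfrak k$, and on $\cH_{j+1}$ it is the map $y\mapsto y-(y,T\ell)\,T\ell/(\ell,\ell)$. Since $v$ and $\lambda$ are nonzero, its blocks in $\Hom(\C\ell,\cH_j)$ and $\Hom(\cH_j,\C\ell)$ are both nonzero. These blocks are its components for the eigenvalues $\pm1$ of $\ad P$, so they belong to $\mathfrak k$. Taking brackets with $\End(\cH_j)$, we see that $\mathfrak k$ contains both of these spaces of homomorphisms. Together with $\End(\cH_j)$, they generate $\End(\cH_{j+1})$.
\end{proof}

To apply the algorithm, we need more unipotent elements. We obtain them as commutators with a full twist, a device used by Venkataramana \cite{Ve} to prove arithmeticity at roots of unity.

\begin{lemma}\label{lem:heis}
If $\nu$ is admissible and ends with $(+,+,-,+,-)$, then $\rho(P_m)$ contains elements $a$ and $u=\exp N$ that satisfy \eqref{eq:hyp}.
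\end{lemma}

\begin{proof}
Put $e=e_{m-1}$ and $f=e_{m-3}$. These vectors are isotropic and orthogonal to each other. The planes
\[
\Pi=\Span(e_{m-2},e),\qquad \Pi_0=\Span(e_{m-4},f)
\]
are nondegenerate, and $\Pi_0\perp e$. We write $xy^*$ for the operator $v\mapsto(v,y)x$, and we put $c=c_{m-3}\in i\R$.

Let $\Delta$ be the image of the full twist on the last three strands. It acts on $\Pi$ by $t^{-1}$. It is unitary and acts trivially on $\cH/\Pi$, so it is the identity on $\Pi^\perp$. Since $(f,e)=0$ and $(f,e_{m-2})\neq0$, the orthogonal projection of $f$ to $\Pi$ is a nonzero multiple of $e$. Hence $\Delta f=f+\lambda e$ with $\lambda\neq0$. Because $T_{m-3}=1+cff^*$ and $\Span(e,f)$ is totally isotropic, we find
\[
u:=\Delta T_{m-3}\Delta^{-1}T_{m-3}^{-1}=1+N,\qquad N=c\left(\lambda\,ef^*+\bar\lambda\,fe^*+|\lambda|^2ee^*\right).
\]
The operator $N$ is skew-Hermitian and $N^2=0$, so $u=\exp N$ is unipotent.

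Let $a=T_{m-3}^kT_{m-4}$. It fixes $e$ and preserves $\Pi_0$. Its trace on $\Pi_0$ is
\[
\operatorname{Tr}(T_{m-4}|_{\Pi_0})+k\,c\,c_{m-4}\,|(f,e_{m-4})|^2,
\]
which has modulus greater than $2$ for large $k$. Its determinant on $\Pi_0$ has modulus one. So one of its eigenvalues on $\Pi_0$ lies outside the unit circle, and the other lies inside. After replacing $a$ by $a^{-1}$ if necessary, the vectors $f_j=a^jf\in\Pi_0$ grow exponentially. We have
\[
N_j=a^jNa^{-j}=c\left(\lambda\,ef_j^*+\bar\lambda\,f_je^*+|\lambda|^2ee^*\right).
\]
If $(v,e)=1$, then $N_jv\equiv c\bar\lambda f_j$ modulo $\C e$. Since $e\notin\Pi_0$, the norm of $N_j$ grows exponentially. Finally, each $N_j$ maps $\cH$ into $e^\perp$, maps $e^\perp$ into $\C e$, and kills $e$. All triple products of the $N_j$ therefore vanish, and so do all double brackets.
\end{proof}

\begin{theorem}\label{thm:braid}
Let $\alpha$ be irrational, and let $\nu$ be an admissible sequence with at least one negative sign.
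\begin{enumerate}
\item The image of $P_m$ is efficient in $\PU(\cH)$. In particular, every element of a fixed compact subset is within $\eps$ of the image of a pure braid with $O(\log\frac1\eps)$ crossings.
\item If $\nu$ ends with $(+,+,-,+,-)$, then such a braid can be found in time polynomial in $\log\frac1\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
The image is finitely generated, and it is dense by Proposition \ref{prop:dense}. Two adjacent signs differ, so it contains a nontrivial unipotent element by Lemma \ref{lem:basic}. Part (1) follows from Corollary \ref{cor:main}. Part (2) follows from Lemma \ref{lem:heis} and Theorem \ref{thm:algo}.
\end{proof}

\section{Perspectives on quantum computation}\label{sec:quantum}

We now regard the first $n$ strands as a register and the remaining strands as ancillas. A gate $U\in\U(\cH_{n-1})$ on the Burau representation of the register extends to $U\oplus1\in\U(\cH)$, acting as the identity on $\cH_{n-1}^\perp$. For $n=3$ and $\frac13<\alpha<\frac53$, the plane $\cH_2$ is definite, and it is the qubit of \cite{GLPS}.

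\begin{corollary}\label{cor:qubit}
Let $\alpha\in(\frac13,\frac53)$ be irrational, and let $\nu=(+,+,+,-)$. There is a constant $C$ such that, for every single-qubit gate $U$ and every $0<\eps<\frac12$, there are a phase $z$ and a pure braid $\beta$ with at most $C\log\frac1\eps$ crossings satisfying
\[
\|z\rho(\beta)-U\oplus1\|<\eps .
\]
The same holds for $\nu=(+,+,+,+,-,+,-)$, and in that case $\beta$ can be found in polynomial time.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:braid} to the compact set of operators $U\oplus1$.
\end{proof}

The estimate controls leakage out of the qubit as well as the error in the gate. The length is optimal up to the constant, because covering $\PSU(2)$ requires on the order of $\eps^{-3}$ balls of radius $\eps$.

\begin{remark}
The indefinite form is used in an essential way. The completed braid in Corollary \ref{cor:qubit} is $\eps$-close to a unitary gate on the qubit, but the braids used to build it can have norm as large as a power of $1/\eps$. We have counted crossings in the exact model, and we make no claim about noise. This mechanism is not available in a unitary theory, where every braid is diagonalizable.
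\end{remark}

\begin{remark}
Our argument leaves open whether the ancillary strand can be removed, which is the original conjecture of \cite{GLPS}. It also leaves open whether every finitely generated dense subgroup of a noncompact simple Lie group is efficient. The unipotent element was needed only to produce the short words of prescribed small size in Lemma \ref{lem:small}, so this is the step that any extension of the method must replace.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAEL} D. Aharonov, I. Arad, E. Eban, and Z. Landau, \emph{Polynomial quantum algorithms for additive approximations of the Potts model and other points of the Tutte plane}, arXiv:quant-ph/0702008.

\bibitem{BN} D. Bar-Natan, \emph{A note on the unitarity property of the Gassner invariant}, arXiv:1406.7632.

\bibitem{BdS} Y. Benoist and N. de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. \textbf{205} (2016).

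\bibitem{Bi} J. S. Birman, \emph{Braids, links, and mapping class groups}, Annals of Mathematics Studies 82, Princeton University Press, 1974.

\bibitem{Bo} J. Bourgain, \emph{On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. \textbf{171} (2008).

\bibitem{BISG} R. Boutonnet, A. Ioana, and A. Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. \textbf{208} (2017).

\bibitem{DN} C. M. Dawson and M. A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. \textbf{6} (2006).

\bibitem{FLW} M. H. Freedman, M. J. Larsen, and Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. \textbf{228} (2002).

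\bibitem{GLPS} N. Geer, A. D. Lauda, B. Patureau-Mirand, and J. Sussan, \emph{Density and unitarity of the Burau representation from a non-semisimple TQFT}, arXiv:2402.13242.

\bibitem{HK} M. Harper and B.-M. Kohli, \emph{An example of universal braiding in Links--Gould topological quantum computation}, arXiv:2611.04290.

\bibitem{HRC} A. W. Harrow, B. Recht, and I. L. Chuang, \emph{Efficient discrete approximations of quantum gates}, J. Math. Phys. \textbf{43} (2002).

\bibitem{HdS} W. He and N. de Saxc\'e, \emph{Sum-product for real Lie groups}, J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1806.06375.

\bibitem{IKSL} F. Iulianelli, S. Kim, J. Sussan, and A. D. Lauda, \emph{Universal quantum computation using Ising anyons from a non-semisimple topological quantum field theory}, Nat. Commun. \textbf{16} (2025).

\bibitem{Ki} A. Yu. Kitaev, \emph{Quantum computations: algorithms and error correction}, Russian Math. Surveys \textbf{52} (1997).

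\bibitem{KBS} V. Kliuchnikov, A. Bocharov, and K. M. Svore, \emph{Asymptotically optimal topological quantum compiling}, Phys. Rev. Lett. \textbf{112} (2014).

\bibitem{Ku} G. Kuperberg, \emph{Breaking the cubic barrier in the Solovay--Kitaev algorithm}, arXiv:2306.13158.

\bibitem{LMR} A. Lubotzky, S. Mozes, and M. S. Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91} (2000).

\bibitem{Ma} J. Martel, \emph{Colored version for Lawrence representations}, arXiv:2004.00977.

\bibitem{RS} N. J. Ross and P. Selinger, \emph{Optimal ancilla-free Clifford$+T$ approximation of $z$-rotations}, Quantum Inf. Comput. \textbf{16} (2016).

\bibitem{Ve} T. N. Venkataramana, \emph{Monodromy of cyclic coverings of the projective line}, Invent. Math. \textbf{197} (2014); arXiv:1204.4778.

\end{thebibliography}

\end{document}
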